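\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ph}{\varphi}
\newcommand{\bs}{\backslash}
\newcommand{\vt}{\vec\tau}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
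\newcommand{\GSpin}{\operatorname{GSpin}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title{A short proof of the big CM value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bruinier, Kudla and Yang for the values of
automorphic Green functions at big CM cycles. We sum a single weight one Hilbert
Eisenstein series over all products of upper and lower half-planes. Its central
value is then determined by its symmetries and the uniqueness of Haar measure, and
its central derivative by a first order differential equation. The Siegel--Weil
formula and the vanishing of incoherent Eisenstein series are not assumed, and no
local Whittaker function is computed.
\end{abstract}

\maketitle

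\section{\bf Introduction}\label{sect1}

Gross and Zagier \cite{GZ} factored the norm of a difference of singular moduli, and
found the answer in the derivative of a Hilbert Eisenstein series of weight one.
Using a method of Kudla \cite{KuIntegral}, Schofer \cite{Scho} evaluated Borcherds
forms on the CM cycles attached to imaginary quadratic fields, and Bruinier and Yang
\cite{BY} extended his result to automorphic Green functions. Bruinier, Kudla and
Yang \cite{BKY} then treated the `big' CM cycles, which come from maximal tori.
Their formula enters the proof of the averaged Colmez conjecture in \cite{AGHM}, and
it has been used to factor CM values of modular functions, see \cite{YY}.

The proof in \cite{BKY}, which is the only one we know, ends with an application of
Stokes' theorem. Three inputs prepare this step: the Siegel--Weil formula, Kudla's
vanishing theorem for incoherent Eisenstein series, and a Fourier expansion obtained
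from explicit local Whittaker functions at the real and the finite places. We show
that what is needed from all three follows from one differentiation and two
substitutions in the sum that defines the Eisenstein series. Sections \ref{sect2}
and \ref{sect3} set up the CM cycle and the Green function. Section \ref{sect4}
contains the main argument, and Section \ref{sect5} concludes. We first state the
result.

Let $F$ be a totally real field with embeddings $\sigma_0,\dots,\sigma_d$, where
$d\ge1$. Let $(W,Q)$ be a binary quadratic space over $F$ that is negative definite
at $\sigma_0$ and positive definite at the other $\sigma_k$. Then $V=\Res_{F/\Q}W$,
with the form $Q_V=\tr_{F/\Q}Q$, has signature $(2d,2)$. Put $G=\GSpin(V)$, and let
$\D$ be the space of oriented negative planes in $V(\R)$. Fix an even lattice
$L\subset V$ with dual $L'$, and a compact open subgroup $K\subset G(\hat\Q)$ that
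preserves $L$ and fixes $L'/L$ pointwise. On the Shimura variety
$$
X_K=G(\Q)\bs\big(\D\times G(\hat\Q)/K\big)
$$
the space $W$ determines a $0$-cycle $Z(W,z_0^\pm)$ and the sum $Z(W)$ of its
conjugates (Section \ref{sect2}). A harmonic weak Maass form
$f\in H_{1-d,\bar\rho_L}$ has a holomorphic part $f^+$, a cusp form $\xi(f)$ of
weight $d+1$, and an automorphic Green function $\Phi(\cdot,f)$ on $X_K$
(Section \ref{sect3}).

Let $\chi$ be the quadratic Hecke character of the CM extension
$E=F(\sqrt{-\det W})$ of $F$, and let $\Lambda(s,\chi)$ be its completed
$L$-function. Let $E^*(\vt,s,L)$ be the normalized incoherent Eisenstein series of
parallel weight one, and write $\tau^\Delta=(\tau,\dots,\tau)$ for $\tau\in\H$. We
denote by $\calE(\tau,L)$ the holomorphic part of $E^{*,\prime}(\tau^\Delta,0,L)$,
and by $\LL(s,\xi(f),L)$ the Petersson product of $E^*(\tau^\Delta,s,L)$ with
$\xi(f)$ (Sections \ref{sect4} and \ref{sect5}).

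\begin{theorem}[{\cite[Theorem 1.1]{BKY}}]\label{main}
For every $f\in H_{1-d,\bar\rho_L}$,
$$
\Phi(Z(W),f)=\frac{\deg Z(W,z_0^\pm)}{\Lambda(0,\chi)}
\Big(\CT\big[\langle f^+(\tau),\calE(\tau,L)\rangle\big]-\LL'(0,\xi(f),L)\Big),
$$
where $\CT$ is the constant term of a $q$-series.
\end{theorem}

The lattice $L$ need not be maximal or stable under $\OO_F$, and there is no
condition on the constant term of $f$. Two points concern the statement. In the
arXiv version of \cite{BKY}, Theorem 5.2 restates the formula with a plus sign
before $\LL'$. The minus sign of Theorem 1.1 there is the correct one. Also,
\cite[Proposition 4.6]{BKY} writes the constant term of $\calE(\tau,\ph)$ as a
multiple of $\ph(0)$, which it need not be \cite[Remark 2.5]{YY}. We use the actual
constant term, as in \cite{YY}.

The idea of the proof is to let the variable $\vt$ range over all of
$(\C\setminus\R)^{d+1}$. The value of the Eisenstein series at $s=0$ is holomorphic
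there. Its $t$-th Fourier coefficient is a distribution on the finite adelic points
of $W$, and translation in $\vt$ shows that this distribution is supported on the
conic $Q=t$. For totally positive $t$ the conic is empty, so the series vanishes on
$\H^{d+1}$. Suppose next that exactly one coordinate lies in the lower half-plane.
The conic is then empty or a single orbit of the torus, so the coefficient is a
multiple of that of a theta series. Dilation in $\vt$ shows that the multiple does
not depend on $t$, and the vanishing on $\H^{d+1}$ shows that it is $2$. This
determines the $\bar\partial$-derivatives of the central derivative, and integrating
them gives its Fourier expansion.

Several ingredients are due to others. The statement of Proposition \ref{value} is
known: it is a case of the Siegel--Weil formula \cite{KR} and of Kudla's vanishing
theorem \cite{KuAnnals}. The comparison of Fourier coefficients as invariant
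distributions goes back to Weil \cite{We2} and to Kudla and Rallis \cite{KR}, and
the action of similitudes is that of \cite[\S1]{JL}. Lemma \ref{sym}(i) is Kudla's
lowering identity \cite[(2.17)]{KuIntegral} in other coordinates. Recovering a form
from its image under a lowering operator is a theme of \cite{BF} and \cite{ES}. The
restriction of the theta function in Section \ref{sect3} and the use of Stokes'
theorem in Section \ref{sect5} follow \cite{KuIntegral}, \cite{Scho}, \cite{BY} and
\cite{BKY}. Sankaran \cite{Sa} gives a conceptual treatment of the coefficients of
the same central derivative, which relies on the Siegel--Weil formula and on local
Whittaker functions. Our contribution is the route through Section \ref{sect4},
which needs no evaluation of local integrals, no Tamagawa number and no product
formula for Weil indices.

Besides the standard properties of the objects in Theorem \ref{main}, we quote the
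modularity of binary theta series, the Hasse--Minkowski theorem, and the general
facts (E1) and (E2) on Eisenstein series stated in Section \ref{sect4}. No result of
\cite{BKY} is used. We do not reprove the separate assertion of
\cite[Proposition 4.6]{BKY} that the coefficients of $\calE$ of positive index are
combinations of logarithms of primes. It is not part of Theorem \ref{main}.

\section{\bf The big CM cycle}\label{sect2}

A hat denotes the tensor product with the finite ad\`eles $\hat\Q$. For $t\in F$ we
put $t_k=\sigma_k(t)$, and we write $t\gg0$ if all $t_k$ are positive. The even
Clifford algebra of $W$ is $E$. It makes $W$ a line over $E$, with
$Q(\eta x)=\norm_{E/F}(\eta)Q(x)$, and it identifies $\SO(W)$ with the norm one
torus. The group $E^1$ of $F$-points of this torus is discrete and cocompact in the
group $\hat E^1$ of $\hat F$-points. We give $\hat E^1$ the Haar measure $dh$ with
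$\vol(E^1\bs\hat E^1)=1$.

For $0\le j\le d$, let $W(j)$ be the binary space over $F$ that is isometric to $W$
at the finite places, negative definite at $\sigma_j$, and positive definite at the
other real places. It is again a line over $E$. As in \cite[\S2]{BKY}, the cycle is
built from the following choices: an isometry of $\Res_{F/\Q}W(j)$ with $V$, by
which we identify the two, and an element $g_j\in G(\hat\Q)$ such that $g_j^{-1}$
acts on $\hat V$ as an $\hat F$-linear isometry
$$
\mu_j:\hat W(j)\longrightarrow\hat W.
$$
For $j=0$ we take $W(0)=W$ and $g_0=1$. Let $T_j\subset G$ be the preimage of
$\Res_{F/\Q}\SO(W(j))$, and let $z_j^\pm\in\D$ be the two orientations of the plane
$W(j)\otimes_{F,\sigma_j}\R$. Put
$$
K_j=T_j(\hat\Q)\cap g_jKg_j^{-1},\qquad C_j=T_j(\Q)\bs T_j(\hat\Q)/K_j,\qquad
w_j=|T_j(\Q)\cap K_j|,
$$
and define
\begin{equation}\label{cycle}
Z_j=\frac2{w_j}\sum_{t\in C_j}\big([z_j^+,tg_j]+[z_j^-,tg_j]\big),\qquad
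Z(W)=\sum_{j=0}^dZ_j.
\end{equation}
This is the definition \cite[(2.13)]{BKY}, and $Z_0=Z(W,z_0^\pm)$. For suitable
$g_j$ the $Z_j$ are the Galois conjugates of $Z_0$. Our proof applies to every
choice, so this fact plays no role. Functions are evaluated on $0$-cycles by
linearity.

\begin{lemma}\label{degree}
We have $\deg Z_j=\deg Z_0$ for all $j$.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90, the sequence
\begin{equation}\label{exact}
1\longrightarrow\G_m\longrightarrow T_j\longrightarrow\Res_{F/\Q}\SO(W(j))
\longrightarrow1
\end{equation}
is exact on $\Q$-points and on $\hat\Q$-points. Fix a Haar measure on
$\hat\Q^\times$ and combine it with $dh$ to get one on $T_j(\hat\Q)$. If $\bar K_j$
is the image of $K_j$ in $\hat E^1$, then
$$
\deg Z_j=\frac{4|C_j|}{w_j}
=\frac{4\vol(T_j(\Q)\bs T_j(\hat\Q))}{\vol(K_j)}
=\frac{4\vol(\Q^\times\bs\hat\Q^\times)}{\vol(K\cap\hat\Q^\times)\vol(\bar K_j)}.
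$$
Conjugation by $\mu_j$ takes $\bar K_j$ to $\bar K_0$. It acts on $\hat E^1$ through
an $\hat F$-automorphism of $\hat E$, hence by $h\mapsto h^{\pm1}$ at each place, and
so it preserves $dh$.
\end{proof}

\section{\bf Automorphic Green functions and theta functions}\label{sect3}

Put $e(x)=e^{2\pi ix}$, and write $\tau=u+iv$ and $q=e(\tau)$. Let $\psi$ be the
character of $\hat F$ with $\psi(b)=e(-\tr b)$ for $b\in F$. Let
$S(\hat W)=S(\hat V)$ be the space of locally constant functions of compact support.
For $n(b)=\kzxz1b01$, $m(a)=\kzxz a00{a^{-1}}$ and $w=\kzxz01{-1}0$, the Weil
representation $\omega$ of $\SL_2(\hat F)$ on this space is given by
\begin{equation}\label{weil}
\begin{gathered}
\omega(n(b))\ph=\psi(bQ)\,\ph,\qquad \omega(m(a))\ph(x)=\chi(a)|a|\,\ph(ax),\\
\omega(w)\ph(x)=\gamma_W\int_{\hat W}\ph(y)\,\psi((x,y))\,dy,
\end{gathered}
\end{equation}
with a constant $\gamma_W$ whose value we do not need \cite{We1}. It restricts on
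$\SL_2(\hat\Q)$ to the Weil representation of $V$. The characteristic functions
$\ph_\mu$ of the cosets $\mu+\hat L$, for $\mu\in L'/L$, span a subspace $S_L$ that
is stable under $\SL_2(\Z)$, and $\bar\rho_L$ is the restriction of $\omega$ to this
group and this subspace. The pairing of $S_L$ with its dual is written
$\langle\,,\rangle$.

An element of $H_{1-d,\bar\rho_L}$ is a function $f=\sum_\mu f_\mu\ph_\mu:\H\to S_L$
that transforms with weight $1-d$ and representation $\bar\rho_L$, is killed by the
Laplacian of that weight, and satisfies
\begin{equation}\label{principal}
f(\tau)=\sum_\mu\sum_{m\ge0}c^+(-m,\mu)\,q^{-m}\ph_\mu+O(e^{-\varepsilon v})
\qquad(v\to\infty)
\end{equation}
for some $\varepsilon>0$. The sum is finite, and it is the part of $f^+$ with
exponents $\le0$. The function
$\xi(f)=2iv^{1-d}\,\overline{\partial f/\partial\bar\tau}$ is a cusp form of weight
$d+1$, see \cite[\S3]{BF}.

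For $z\in\D$, $g\in G(\hat\Q)$ and $\ph\in S_L$, the Siegel theta function is
$$
\theta(\tau,z,g,\ph)=v\sum_{x\in V}\ph(g^{-1}x)\,
e\big(Q_V(x_{z^\perp})\tau+Q_V(x_z)\bar\tau\big),
$$
where $x_z$ and $x_{z^\perp}$ are the orthogonal projections of $x$. Let
$\theta_L(\tau,z,g)$ be the resulting functional on $S_L$. Let $\calF$ be the
standard fundamental domain for $\SL_2(\Z)$, let $\calF_Y$ be its part with
$v\le Y$, and put $d\mu=v^{-2}du\,dv$. The function
\begin{equation}\label{reg}
\lim_{Y\to\infty}\int_{\calF_Y}\langle f(\tau),\theta_L(\tau,z,g)\rangle\,v^{-s}\,d\mu
\end{equation}
continues meromorphically from large $\operatorname{Re}s$, and $\Phi(z,g,f)$ is
defined as the constant term of its Laurent expansion at $s=0$, see \cite{Bo},
\cite{BF}.

Now let $\calH=(\C\setminus\R)^{d+1}$, with points $\vt=(\tau_0,\dots,\tau_d)$ and
$\tau_k=u_k+iv_k$. We write $\tr$ and $\norm$ for the sum and the product of the
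coordinates of a vector, so that $\tr t\vt=\sum_kt_k\tau_k$ for $t\in F$. The group
$\SL_2(F)$ acts on each component of $\calH$, with the weight one automorphy factor
$$
J(\gamma,\vt)=\prod_kJ_k(\gamma,\tau_k),
$$
where $J_k(\gamma,\tau_k)$ is the usual automorphy factor of $\sigma_k(\gamma)$. Let
$\vt^{(j)}$ be the point obtained from $\vt$ by conjugating the $j$-th coordinate,
and let $\calH_j$ be the image of $\H^{d+1}$ under this map.

For $\vt\in\calH_j$ and $\ph\in S(\hat W)$ define
$$
\Theta_j(\vt,\ph)=\int_{E^1\bs\hat E^1}\ \sum_{x\in W(j)}\ph(\mu_j(h^{-1}x))\,
e(\tr Q(x)\vt)\,dh.
$$
This is a finite average of binary theta series, so it has weight one for a
congruence subgroup. The space $W(j)$ is anisotropic, and $E^1$ acts simply
transitively on its vectors of any given nonzero norm. Unfolding therefore gives
\begin{equation}\label{thetaexp}
\Theta_j(\vt,\ph)=\ph(0)+\sum_{t\ne0}r_j(t,\ph)\,e(\tr t\vt),\qquad
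r_j(Q(x),\ph)=\int_{\hat E^1}\ph(\mu_j(hx))\,dh,
\end{equation}
where $r_j(t,\ph)=0$ if $W(j)$ does not represent $t$.

\begin{lemma}\label{restrict}
For $\tau\in\H$ and $\ph\in S_L$,
$$
\theta(\tau,Z(W),\ph)=\deg Z_0\cdot v\sum_{j=0}^d
\Theta_j\big((\tau^\Delta)^{(j)},\ph\big).
$$
\end{lemma}

\begin{proof}
For $z=z_j^\pm$ and $x\in V=W(j)$ we have $Q_V(x_z)=Q(x)_j$ and
$Q_V(x_{z^\perp})=\sum_{k\ne j}Q(x)_k$. If $t\in T_j(\hat\Q)$ has image
$h\in\hat E^1$, then $(tg_j)^{-1}x=\mu_j(h^{-1}x)$. Thus
$\theta(\tau,z_j^\pm,tg_j,\ph)$ is $v$ times the integrand of
$\Theta_j((\tau^\Delta)^{(j)},\ph)$ at $h$. By \eqref{exact}, its average over $C_j$
equals its average over $E^1\bs\hat E^1$. Now apply Lemma \ref{degree}.
\end{proof}

\section{\bf The Eisenstein series and its central derivative}\label{sect4}

Let $I(s)$ be the space of smooth functions $\Psi$ on $\SL_2(\hat F)$ with
$\Psi(n(b)m(a)g)=\chi(a)|a|^{s+1}\Psi(g)$. By a section we mean a holomorphic family
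$\Psi(\cdot,s)\in I(s)$ that is right invariant under one compact open subgroup. It
is standard if its restriction to $\SL_2(\hat\OO_F)$ does not depend on $s$. For
$\vt\in\calH$ and $\operatorname{Re}s>1$ put
\begin{equation}\label{eis}
E(\vt,s,\Psi)=\sum_{\gamma\in B(F)\bs\SL_2(F)}
\Psi(\gamma,s)\,J(\gamma,\vt)^{-1}\,|\norm(\IM\gamma\vt)|^{s/2},
\end{equation}
where $B$ is the upper triangular subgroup. On each component of $\calH$ this is the
classical form of the adelic Eisenstein series whose section at $\sigma_k$ has weight
$\operatorname{sgn}v_k$. The general theory of Eisenstein series
\cite[II.1.7 and IV.1]{MW} gives the following two facts.
\begin{enumerate}
\item[(E1)] As a function of $s$ with values in $C^\infty(\calH)$, the series
continues meromorphically to $\C$ and is holomorphic at $s=0$. Uniformly for $s$ near
$0$ it has moderate growth, that is, it is
$O\big(\prod_k(|v_k|+|v_k|^{-1})^M\big)$ for some $M$.
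\item[(E2)] Its constant Fourier coefficient on $\H^{d+1}$ has the form
$\Psi(1,s)\norm(\vec v)^{s/2}+\beta(s)\norm(\vec v)^{-s/2}$, with $\beta(s)$
independent of $\vt$.
\end{enumerate}
Every section is a finite combination of standard ones with holomorphic
coefficients. Hence $E(\vt,0,\Psi)$ depends only on $\Psi(\cdot,0)$.

For $\ph\in S(\hat W)$, let $\Psi_\ph$ be the standard section with
$\Psi_\ph(g,0)=\omega(g)\ph(0)$, and put $E(\vt,s,\ph)=E(\vt,s,\Psi_\ph)$. On
$\H^{d+1}$ this is the incoherent series $E(\vt,s,\ph,\mathbf 1)$ of \cite{BKY}.

\begin{lemma}\label{sym}
Let $\ph\in S(\hat W)$ and $\vt\in\calH$.

{\rm (i)} We have
$$
\frac{\partial}{\partial\bar\tau_j}E(\vt,s,\ph)=\frac{is}{4v_j}\,E(\vt^{(j)},s,\ph).
$$
In particular, $E(\vt,0,\ph)$ is holomorphic on $\calH$.

{\rm (ii)} We have $E(\gamma\vt,s,\ph)=J(\gamma,\vt)\,E(\vt,s,\omega(\gamma)^{-1}\ph)$
for $\gamma\in\SL_2(\OO_F)$. At $s=0$ this holds for all $\gamma\in\SL_2(F)$. In
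particular, the series has weight one for a congruence subgroup.

{\rm (iii)} Let $\eta$ be an $\hat F$-linear automorphism of $\hat W$ with
$Q\circ\eta=\nu Q$, where $\nu\in F$ and $\nu\gg0$. Then
$E(\nu\vt,0,\ph)=E(\vt,0,\ph\circ\eta^{-1})$.
\end{lemma}

\begin{proof}
(i) From $\IM\gamma\tau_j=v_j/|J_j(\gamma,\tau_j)|^2$ we get
$$
\frac{\partial}{\partial\bar\tau_j}\log|\IM\gamma\tau_j|
=\frac{i}{2v_j}\,\frac{J_j(\gamma,\tau_j)}{J_j(\gamma,\bar\tau_j)}.
$$
So the identity holds for each term of \eqref{eis}, and it persists under
continuation.

(ii) Translating the index of summation on the right by $\gamma^{-1}$ gives
$E(\gamma\vt,s,\ph)=J(\gamma,\vt)E(\vt,s,\Psi)$ with
$\Psi(g,s)=\Psi_\ph(g\gamma^{-1},s)$. This section agrees with
$\Psi_{\omega(\gamma)^{-1}\ph}$ at $s=0$, and it is standard if
$\gamma\in\SL_2(\OO_F)$.

(iii) Let $\delta=\kzxz\nu001$. Conjugating the index of summation by $\delta$ gives
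$E(\nu\vt,s,\ph)=\norm(\nu)^{s/2}E(\vt,s,\Psi)$ with
$\Psi(g,s)=\Psi_\ph(\delta g\delta^{-1},s)$. Put $U\ph=\ph\circ\eta^{-1}$. Then
$$
U\,\omega(\delta g\delta^{-1})=\omega(g)\,U .
$$
Indeed, for the generators $g=n(b)$ and $g=w$ we have $\delta g\delta^{-1}=n(\nu b)$
and $m(\nu)w$ respectively, and the relation follows from \eqref{weil}. For $w$ one
substitutes $y\mapsto\eta y$ in the integral, and uses $|\det\eta|=|\nu|$ and the
fact that $\nu$ is a norm from $\hat E$. Applying the relation to $\ph$ and
evaluating at $0$ gives $\Psi(g,0)=\Psi_{U\ph}(g,0)$.
\end{proof}

\begin{proposition}\label{value}
For $\ph\in S(\hat W)$,
$$
E(\vt,0,\ph)=\begin{cases}0&\text{if }\vt\in\H^{d+1},\\
2\,\Theta_j(\vt,\ph)&\text{if }\vt\in\calH_j.\end{cases}
$$
\end{proposition}

\begin{proof}
On each of these components the function is holomorphic and periodic, so
$$
E(\vt,0,\ph)=\sum_{t\in F}c(t,\ph)\,e(\tr t\vt).
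$$
By moderate growth, a term with $t\ne0$ can occur only if $t_kv_k>0$ for all $k$. Fix
such a $t$, and let $Y_t=\{x\in\hat W:\ Q(x)=t\}$.

Lemma \ref{sym}(ii) for $\gamma=n(-b)$ shows that
$$
c(t,\psi(bQ)\ph)=\psi(bt)\,c(t,\ph)\qquad(b\in F).
$$
If $x\notin Y_t$, then $\psi(bQ(x))\ne\psi(bt)$ for some $b\in F$, since $F$ is dense
in $\hat F$. The function $\psi(bQ)$ is constant near $x$, so $c(t,\ph)=0$ for all
$\ph$ supported near $x$. Therefore $c(t,\ph)$ depends only on the restriction of
$\ph$ to the closed set $Y_t$.

Consider first $\H^{d+1}$, where $t\gg0$. Pick $0\ne x_0\in W$. If $Y_t$ had a point,
then $t/Q(x_0)$ would be a local norm from $E$ at every place except $\sigma_0$,
where it is negative. This is impossible because $\chi$ is trivial on $F^\times$. So
$E(\vt,0,\ph)$ is constant on $\H^{d+1}$, and a constant of weight one is zero.

Consider next $\calH_j$, and identify $\hat W(j)$ with $\hat W$ by $\mu_j$. If $Y_t$
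is empty, then $c(t,\ph)=r_j(t,\ph)=0$. Otherwise $W(j)$ represents $t$ at every
place, so $t=Q(x)$ for some $x\in W(j)$ by the Hasse--Minkowski theorem. Then
$h\mapsto hx$ identifies $\hat E^1$ with $Y_t$. By Lemma \ref{sym}(iii) with $\nu=1$,
the functional $c(t,\cdot)$ is invariant under $\hat E^1$. Uniqueness of Haar measure
and \eqref{thetaexp} give
$$
c(t,\ph)=\kappa(t)\,r_j(t,\ph)
$$
for a scalar $\kappa(t)$ independent of $\ph$. For $\eta\in E^\times$ with norm
$\nu$, Lemma \ref{sym}(iii) gives $c(\nu t,\ph\circ\eta^{-1})=c(t,\ph)$, and $r_j$
obeys the same rule by \eqref{thetaexp}. So $\kappa(\nu t)=\kappa(t)$. Since
$E^\times$ is transitive on $W(j)\setminus\{0\}$, all the $\kappa(t)$ have one value
$\kappa$. Thus $E(\vt,0,\ph)-\kappa\,\Theta_j(\vt,\ph)$ is a constant of weight one,
and it vanishes.

It remains to find $\kappa$. The vanishing on $\H^{d+1}$ means that $\beta(0)=-\ph(0)$
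in (E2). Hence the constant coefficient of the derivative $E'(\vt,0,\ph)$ in $s$ is
\begin{equation}\label{const}
\ph(0)\log\norm(\vec v)+\beta'(0)\qquad(\vt\in\H^{d+1}).
\end{equation}
On the other hand, Lemma \ref{sym}(i) gives
\begin{equation}\label{lower0}
\frac{\partial}{\partial\bar\tau_j}E'(\vt,0,\ph)=\frac{i}{4v_j}\,E(\vt^{(j)},0,\ph)
=\frac{i\kappa}{4v_j}\,\Theta_j(\vt^{(j)},\ph).
\end{equation}
The constant coefficients of the two ends are $i\ph(0)/2v_j$ and
$i\kappa\ph(0)/4v_j$. Taking $\ph(0)\ne0$, we find $\kappa=2$.
\end{proof}

From now on $\vt\in\H^{d+1}$, and we write $A(\vt,\ph)=E'(\vt,0,\ph)$. This function
has moderate growth, by (E1) and Cauchy's estimate, and \eqref{lower0} reads
\begin{equation}\label{lower}
\frac{\partial}{\partial\bar\tau_j}A(\vt,\ph)=\frac{i}{2v_j}\,\Theta_j(\vt^{(j)},\ph).
\end{equation}
Let $\Gamma(0,x)=\int_x^\infty e^{-y}\,dy/y$.

\begin{proposition}\label{fourier}
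There are constants $b(t,\ph)$ such that
\begin{align*}
A(\vt,\ph)={}&\ph(0)\log\norm(\vec v)+b(0,\ph)+\sum_{t\gg0}b(t,\ph)\,e(\tr t\vt)\\
&-\sum_{j=0}^d\sum_{t\ne0}r_j(t,\ph)\,\Gamma(0,4\pi|t_j|v_j)\,e(\tr t\vt),
\end{align*}
and the series converge absolutely.
\end{proposition}

\begin{proof}
Being smooth and periodic, $A$ has an absolutely convergent expansion
$\sum_tA_t(\vec v)\,e(\tr t\vt)$. The coefficient $A_0$ is \eqref{const}. For
$t\ne0$, equation \eqref{lower} says that
$$
v_j\frac{\partial A_t}{\partial v_j}=r_j(t,\ph)\,e^{4\pi t_jv_j}\qquad(0\le j\le d).
$$
Here $r_j(t,\ph)=0$ unless $t_j$ is the only negative conjugate of $t$. Hence
$$
A_t(\vec v)=b(t,\ph)-\sum_jr_j(t,\ph)\,\Gamma(0,4\pi|t_j|v_j)
$$
for a constant $b(t,\ph)$, with at most one nonzero term in the sum. If some $t_k$ is
negative, let $v_k\to\infty$ with the other coordinates fixed. The sum tends to $0$,
and so does $A_t$ by moderate growth. Thus $b(t,\ph)=0$ unless $t\gg0$.
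\end{proof}

The normalized series is $E^*(\vt,s,\ph)=\Lambda(s+1,\chi)E(\vt,s,\ph)$, where
$\Lambda$ is completed so that $\Lambda(s,\chi)=\Lambda(1-s,\chi)$. In particular
$\Lambda(1,\chi)=\Lambda(0,\chi)\ne0$, and Proposition \ref{value} gives
\begin{equation}\label{star}
E^{*,\prime}(\vt,0,\ph)=\Lambda(0,\chi)\,A(\vt,\ph).
\end{equation}
The holomorphic part on the diagonal is, by definition, made up of the constant and
the totally positive terms:
\begin{equation}\label{holpart}
\calE(\tau,\ph)=\Lambda(0,\chi)\Big(b(0,\ph)+\sum_{t\gg0}b(t,\ph)\,q^{\tr t}\Big).
\end{equation}

\section{\bf The main formula}\label{sect5}

We write $E^*(\vt,s,L)$, $A(\vt,L)$ and $\calE(\tau,L)$ for the functionals obtained
by restricting $\ph$ to $S_L$. The $L$-function in Theorem \ref{main} is
$$
\LL(s,\xi(f),L)=\int_\calF\big\langle\overline{\xi(f)},E^*(\tau^\Delta,s,L)\big\rangle\,
v^{d+1}\,d\mu .
$$
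Since $\xi(f)$ is cuspidal, (E1) allows us to differentiate under the integral at
$s=0$. By \eqref{star},
\begin{equation}\label{Lprime}
\LL'(0,\xi(f),L)=\Lambda(0,\chi)\int_\calF
\big\langle\overline{\xi(f)},A(\tau^\Delta,L)\big\rangle\,v^{d+1}\,d\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $p(\tau)=\langle f(\tau),A(\tau^\Delta,L)\rangle$. By Lemma \ref{sym}(ii) it has
weight $(1-d)+(d+1)=2$ for $\SL_2(\Z)$. By \eqref{lower}, Lemma \ref{restrict} and
the definition of $\xi$,
$$
-2iv^2\frac{\partial p}{\partial\bar\tau}
=\frac{\langle f,\theta_L(\tau,Z(W))\rangle}{\deg Z_0}
+\big\langle\overline{\xi(f)},A(\tau^\Delta,L)\big\rangle\,v^{d+1}.
$$
The left side times $d\mu$ is $-d(p\,d\tau)$, and the form $p\,d\tau$ is invariant
under $\SL_2(\Z)$. In Stokes' theorem for $\calF_Y$ only the top edge therefore
contributes. Setting
$R(Y)=\int_{\calF_Y}\langle f,\theta_L(\tau,Z(W))\rangle\,d\mu$ and using
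\eqref{Lprime}, we obtain
\begin{equation}\label{stokes}
\frac{R(Y)}{\deg Z_0}=\int_{-1/2}^{1/2}p(u+iY)\,du
-\frac{\LL'(0,\xi(f),L)}{\Lambda(0,\chi)}+o(1)\qquad(Y\to\infty).
\end{equation}

As $A$ has moderate growth, replacing $f$ by the finite sum in \eqref{principal}
changes the integral in \eqref{stokes} by $o(1)$. The integral then extracts, for
finitely many pairs $(m,\mu)$, the terms with $\tr t=m$ in the expansion of
$A(\tau^\Delta,\ph_\mu)$ given by Proposition \ref{fourier}. For each pair, the terms
involving $\Gamma$ contribute $-c^+(-m,\mu)$ times
$$
\sum_j\ \sum_{t\ne0,\ \tr t=m}r_j(t,\ph_\mu)\,\Gamma(0,4\pi|t_j|Y).
$$
This converges absolutely for $Y=1$, and $\Gamma(0,x)$ decreases to $0$. So it is
$o(1)$ by dominated convergence. By \eqref{holpart}, the other terms give
$$
\int_{-1/2}^{1/2}p(u+iY)\,du
=\frac{\CT[\langle f^+,\calE(\tau,L)\rangle]}{\Lambda(0,\chi)}
+(d+1)\,c^+(0,0)\log Y+o(1).
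$$
Hence $R(Y)=R_0+R_1\log Y+o(1)$, where $R_0$ is the right side of the formula in
Theorem \ref{main} and $R_1$ is a constant.

Finally, sum \eqref{reg} over $Z(W)$ and integrate by parts in $v$. For
$\operatorname{Re}s>0$ the result is $s\int_0^\infty R(y)\,y^{-s-1}\,dy$, where
$R(y)=0$ for $y\le\sqrt3/2$. As $s\to0$ through positive values, this equals
$R_1/s+R_0+o(1)$. The constant term of the Laurent expansion is therefore $R_0$,
that is, $\Phi(Z(W),f)=R_0$.
\end{proof}

\begin{thebibliography}{AGHM}

\bibitem[AGHM]{AGHM} F. Andreatta, E. Z. Goren, B. Howard and K. Madapusi Pera,
\emph{Faltings heights of abelian varieties with complex multiplication},
Ann. of Math. {\bf 187} (2018), 391--531.

\bibitem[Bo]{Bo} R. E. Borcherds, \emph{Automorphic forms with singularities on
Grassmannians}, Invent. Math. {\bf 132} (1998), 491--562.

\bibitem[BF]{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts},
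Duke Math. J. {\bf 125} (2004), 45--90.

\bibitem[BKY]{BKY} J. H. Bruinier, S. S. Kudla and T. Yang, \emph{Faltings heights of
big CM cycles and derivatives of $L$-functions}, arXiv:1008.1669. Published as
\emph{Special values of Green functions at big CM points}, Int. Math. Res. Not.
(2012), 1917--1967. Our references are to the arXiv version.

\bibitem[BY]{BY} J. H. Bruinier and T. Yang, \emph{Faltings heights of CM cycles and
derivatives of $L$-functions}, Invent. Math. {\bf 177} (2009), 631--681.

\bibitem[ES]{ES} S. Ehlen and S. Sankaran, \emph{On two arithmetic theta lifts},
Compos. Math. {\bf 154} (2018), 2090--2149.

\bibitem[GZ]{GZ} B. H. Gross and D. B. Zagier, \emph{On singular moduli},
J. Reine Angew. Math. {\bf 355} (1985), 191--220.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on
$\mathrm{GL}(2)$}, Lecture Notes in Math. {\bf 114}, Springer, 1970.

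\bibitem[Ku1]{KuAnnals} S. S. Kudla, \emph{Central derivatives of Eisenstein series
and height pairings}, Ann. of Math. {\bf 146} (1997), 545--646.

\bibitem[Ku2]{KuIntegral} S. S. Kudla, \emph{Integrals of Borcherds forms},
Compos. Math. {\bf 137} (2003), 293--349.

\bibitem[KR]{KR} S. S. Kudla and S. Rallis, \emph{On the Weil--Siegel formula},
J. Reine Angew. Math. {\bf 387} (1988), 1--68.

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and
Eisenstein series}, Cambridge Tracts in Math. {\bf 113}, Cambridge Univ. Press, 1995.

\bibitem[Sa]{Sa} S. Sankaran, \emph{Zero-dimensional Shimura varieties and central
derivatives of Eisenstein series}, arXiv:2210.16218.

\bibitem[Scho]{Scho} J. Schofer, \emph{Borcherds forms and generalizations of singular
moduli}, J. Reine Angew. Math. {\bf 629} (2009), 1--36.

\bibitem[We1]{We1} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires},
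Acta Math. {\bf 111} (1964), 143--211.

\bibitem[We2]{We2} A. Weil, \emph{Sur la formule de Siegel dans la th\'eorie des
groupes classiques}, Acta Math. {\bf 113} (1965), 1--87.

\bibitem[YY]{YY} T. Yang and H. Yin, \emph{Difference of modular functions and their CM
value factorization}, Trans. Amer. Math. Soc. {\bf 371} (2019), 3451--3482;
arXiv:1711.02983.

\end{thebibliography}

\end{document}
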